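\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title[A critical Hamiltonian system without symmetry]{Solutions of large energy for a critical elliptic system of Hamiltonian type without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
-\Delta u+V(x)u=v^p,\qquad -\Delta v+V(x)v=u^q\qquad\text{in }\R^N,
\]
where $V\ge0$, $V\not\equiv0$, and $p\le q$ lie on the critical hyperbola. No symmetry, smallness or nondegeneracy is required of $V$. If $N\ge4$ and $p>4/(N-2)$, every potential $V=o(|x|^{-2})$ gives infinitely many positive solutions. This is false for $V=O(|x|^{-2})$. For $p>1$ we then prove that the energy of solutions can be arbitrarily large. When $q+1>N/2$ this holds for every rapidly decaying $V$, and for each large $\ell$ there is a solution whose energy lies just above that of $2^\ell$ ground states. When $q+1<N/2$ it holds for positive potentials with slow regular decay. The proofs combine a Borsuk--Ulam type linking with local Pohozaev identities.
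\end{abstract}
\maketitle

\section{Introduction}

This paper concerns positive solutions of the system
\begin{equation}\label{Main}
\begin{cases}
-\Delta u+V(x)u=v^p&\text{in }\R^N,\\
-\Delta v+V(x)v=u^q&\text{in }\R^N,\\
(u,v)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N),
\end{cases}
\end{equation}
where $V$ is nonnegative and the exponents, labelled so that $p\le q$, satisfy
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N.
\end{equation}
The system is of Hamiltonian type, with energy
\[
I(u,v)=\int_{\R^N}\Big(\nabla u\cdot\nabla v+Vuv-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\Big).
\]
The subcritical theory of such systems is surveyed in \cite{BST}. On the hyperbola \eqref{hyp}, the functional is strongly indefinite and also fails the Palais--Smale condition. Existence results there rest on a favourable lower order term, a small parameter, or a symmetry; see for example \cite{HMV,KP,JK,GLP}.

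If $p=q$, then $u=v$ and \eqref{Main} becomes
\begin{equation}\label{scalar}
-\Delta u+V(x)u=u^{\frac{N+2}{N-2}}.
\end{equation}
Benci and Cerami \cite{BeC} found one positive solution of \eqref{scalar} when $\|V\|_{N/2}$ is small. Following an idea of Wei and Yan \cite{WY}, Chen, Wei and Yan \cite{CWY} obtained solutions of arbitrarily large energy for $N\ge5$, when $V$ is radial and $r^2V$ has a positive local extremum. V\'etois and Wang \cite{VW} treated $N=4$. Peng, Wang and Yan \cite{PWY} needed only $V=V(|x'|,x'')$, $x'\in\R^2$, and a stable critical point of $r^2V(r,x'')$. Guo, Xuanyuan and Yuan \cite{GXY} extended the last result to the system \eqref{Main}, for $N\ge6$, $\frac N{N-2}<p<q$, and for $N=5$, $2<p<q$.

All these solutions of large energy consist of bubbles at the vertices of a regular polygon, so the rotational symmetry of $V$ is essential. For subcritical scalar equations, symmetry has been removed under other conditions on the potential; see \cite{CPS}. For the critical scalar equation on closed manifolds, the existence of a solution for general potentials is studied in \cite{CM}.

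Our aim is to obtain solutions of large energy for \eqref{Main} with no symmetry. The basic assumption is the following.

\medskip\noindent
\textbf{(V):} $V\in C^1(\R^N)$, $V\ge0$, $V\not\equiv0$, and $|x|^2V(x)\to0$ as $|x|\to\infty$.
\medskip

Let $(U,W)$ be a positive radial solution of \eqref{Main} with $V=0$, and let $S$ be its energy. The main result is as follows.

\begin{thm}\label{Thm1}
Let $N\ge4$ and $p>\max\{1,\frac4{N-2}\}$, and assume \eqref{hyp} and \textnormal{(V)}. Then \eqref{Main} has positive solutions of arbitrarily large energy in each of the following cases.
\begin{enumerate}
\item[(i)] $q+1>\frac N2$, and $V+|x||\nabla V|=O(|x|^{-\mu})$ for some $\mu>2+\frac N{p+1}$. In this case, for every large integer $\ell$ there is a positive solution with
\[
2^\ell S<I(u_\ell,v_\ell)\le2^\ell S+o(1)\qquad(\ell\to\infty).
\]
\item[(ii)] $q+1<\frac N2$, $V>0$, and for some $\mu\in(2,2+\frac N{q+1})$ and $c,C>0$,
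\[
V\le C|x|^{-\mu},\qquad 2V+x\cdot\nabla V\le-c|x|^{-\mu}\qquad\text{for large }|x|.
\]
In this case the positive solutions with energy at most any given number form a compact subset of $L^{q+1}\times L^{p+1}$, and the energies of all positive solutions form a discrete unbounded set.
\end{enumerate}
\end{thm}

Case (i) applies to $N=4,5$, to $N=6$ with $p<q$, and to $N=7$ with $p<4/3$. It includes every compactly supported potential satisfying (V). Case (ii) applies to $N=7$ with $p>4/3$ and to $N\ge8$. It includes every positive $C^1$ potential equal to $|x|^{-3}$ outside a compact set. Each pair $(p,q)$ considered in \cite{GXY} falls under one of the two cases.

On the way to Theorem \ref{Thm1} we prove a multiplicity result that needs only (V) and allows $p\le1$.

\begin{thm}\label{Thm2}
Let $N\ge4$ and $p>\frac4{N-2}$, and assume \eqref{hyp} and \textnormal{(V)}. Then \eqref{Main} has infinitely many positive solutions. More precisely, it has positive solutions with energies $n_\ell S+a_\ell$, where the $n_\ell$ are integers, $a_\ell>0$ and $a_\ell\to0$.
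\end{thm}

The decay in (V) is sharp. For $V=(1+|x|^2)^{-1}$ we have $2V+x\cdot\nabla V>0$, and the Pohozaev identity $\int(2V+x\cdot\nabla V)uv=0$ excludes positive solutions. Unlike \cite{GXY}, we do not describe the shape of the solutions or treat potentials that do not decay. Outside cases (i) and (ii), we do not know whether the energies in Theorem \ref{Thm2} are unbounded.

We now explain the proofs. A critical point of $r^2V(r,x'')$ at which $rV>0$ is a circle that is a closed geodesic of the metric $V|dx|^2$. Birkhoff found closed geodesics without symmetry by sweeping out the space with circles. Accordingly, we place $k$ bubbles in all possible ways on each circle of a sweepout. This family has energy at most $kS+o(1)$, and its energy drops below $kS$ when the bubbles are wide enough. That many bubbles lower the energy is the basic observation of Bahri and Coron \cite{BaC}.

For $k=2^\ell$ the family links with a set on which the energy exceeds $kS$. This set is modelled on a binary tree, a device from Borsuk--Ulam theorems for equipartitions \cite{Gr,KHA}. We obtain a min-max value $c_k\in(kS,kS+o(1))$. Since Palais--Smale sequences lose energy only in multiples of $S$, Theorem \ref{Thm2} follows.

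This argument does not bound the energy from below, because almost all of it might be lost. To prove Theorem \ref{Thm1}, we subtract from a blowing-up solution the minimal solution with the same boundary values near a blow-up point, and compare the two Pohozaev identities. For a bubble of width $\delta$, the potential contributes $\delta^2$ and a nonzero weak limit contributes $\delta^{N/(q+1)}$. In case (i) the second term dominates, and $c_k$ is a critical value. In case (ii) the first dominates, and we obtain compactness. The threshold $q+1=N/2$ corresponds to dimension six in Druet's compactness theorem for scalar equations \cite{Dr}.

Section 2 constructs the min-max values, and Section 3 proves the two theorems. Appendix A treats ground states and Palais--Smale sequences, Appendix B contains the energy estimates, and Appendix C the remaining technical estimates. The letters $c,C$ denote positive constants, and $\jp x=(1+|x|^2)^{1/2}$. We assume throughout the hypotheses of Theorem \ref{Thm2}.

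\section{The Min-Max Construction}

Set
\[
\alpha=\frac N{p+1},\quad\beta=\frac N{q+1},\quad r=\frac{p+1}p,\quad s=\frac{q+1}q,\quad\gamma=\beta(p+1)=(N-2)p-2.
\]
Then $\beta\le\alpha$, $\alpha+\beta=N-2$, $N/r=p\alpha=\beta+2$ and $N/s=q\beta=\alpha+2$. Also $q+1>r$, $p+1>s$ and $\gamma>2$. For $\zeta=(x,\delta)\in\R^N\times(0,\infty)$ let
\[
U_\zeta=\delta^{-\beta}U\Big(\frac{\cdot-x}\delta\Big),\qquad W_\zeta=\delta^{-\alpha}W\Big(\frac{\cdot-x}\delta\Big),\qquad m=\int U^{q+1}=\int W^{p+1}=\frac N2S.
\]

Let $\Gamma$ and $G$ be the Green functions of $-\Delta$ and $-\Delta+V$, and let $K_0$ and $K$ be the corresponding integral operators. Since $V$ is bounded and nonnegative, $G$ is symmetric and
\begin{equation}\label{green}
0<G\le\Gamma,\qquad G\ge c\,\Gamma\ \text{ on bounded sets},\qquad K_0-K=K_0VK.
\end{equation}
Both operators map $L^r$ to $L^{q+1}$ and $L^s$ to $L^{p+1}$. The positive solutions of \eqref{Main} are the positive pairs in $L^{q+1}\times L^{p+1}$ with $u=Kv^p$ and $v=Ku^q$. They correspond, through $f=v^p$, to the nonzero critical points of the dual functional
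\[
\Phi(f)=\frac1r\int|f|^r-\frac1{q+1}\int(Kf)_+^{q+1},\qquad\Phi\in C^1(L^r),
\]
and then $I(u,v)=\Phi(f)=\frac2N\int v^{p+1}$. Note that $\Phi(|f|)\le\Phi(f)$, and that for $f\ge0$
\[
\Phi(f)=\min_{g\ge0}\Psi(f,g),\qquad\Psi(f,g)=\frac1r\int f^r+\frac1s\int g^s-\int gKf,
\]
with the minimum attained at $g=(Kf)^q$.

The construction below is unaffected by translations and dilations. In this section and in Appendix B we may therefore assume that $V>0$ on $\overline{B(0,3)}$.

We first define the test family. For $y\in\R^{N-1}$, $0<t\le\frac12$ and $\theta\in\R/\pi\mathbb Z$, let $\zeta(y,t,\theta)=((y,x_N),\delta)$, where
\begin{equation}\label{circle}
x_N+i\delta=\frac{\sin\theta+it\cos\theta}{\cos\theta-it\sin\theta}.
\end{equation}
Thus $(x_N,\delta)$ runs over the circle with diameter from $(0,t)$ to $(0,1/t)$. Let $\overline Q$ be the set of all $z=(y,t,(\theta_j,\tau_j)_{j=1}^k)$ with $0<t\le8/k$ and $\frac23\le\tau_j\le\frac43$, modulo permutations of the $k$ pairs. Let $Q\subset\overline Q$ be the subset where these inequalities are strict and the $\theta_j$ are distinct. It is a manifold of dimension $N+2k$. Define the continuous map
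\[
\Xi_0:\overline Q\to L^r,\qquad\Xi_0(z)=\Big(\sum_{j=1}^k\tau_jW_{\zeta(y,t,\theta_j)}^{p+1}\Big)^{1/r}.
\]

\begin{lemma}\label{upper}
There are $\eps_k\to0$ such that, for all large $k$, $\Phi\circ\Xi_0\le kS+\eps_k$ on $\overline Q$. Moreover, for every $\eta>0$ the set $\{\Phi\circ\Xi_0\ge kS+\eta\}$ is a compact subset of $Q$.
\end{lemma}

Next, fix $k$ and $d\in(0,\frac14]$. For $\bx=(x_1,\dots,x_k)\in B(0,1)^k$ with $|x_i-x_j|\ge4d$ for $i\ne j$, put
\[
M_i(f,\bx)=\Big(\int_{B(x_i,d)}|f|^r-m,\ \int_{B(x_i,d)}(x-x_i)|f|^r\Big),\qquad D(f,\bx)=\int\min\{\operatorname{dist}(x,\bx),d\}\,|f|^r.
\]

\begin{lemma}\label{lower}
There are $\rho_0,c_*>0$, depending on $k$ and $d$ but not on $f$ or $\bx$, with the following property. If $M_i(f,\bx)=0$ for all $i$ and $D(f,\bx)=\rho\le\rho_0$, then $\Phi(f)\ge kS+c_*\rho^2$.
\end{lemma}

Both lemmas are proved in Appendix B. We now show that the two sets link.

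\begin{prop}\label{link}
Let $k=2^\ell$ be large. There is $\eta>0$ such that the following holds. Let
\[
Z=\{\Phi\circ\Xi_0\ge kS+\eta/2\},\qquad Z_0=\{\Phi\circ\Xi_0=kS+\eta/2\},
\]
and let $\mathcal P$ be the class of continuous maps $\Xi:Z\to L^r$ equal to $\Xi_0$ on $Z_0$. Then
\[
c_k:=\inf_{\Xi\in\mathcal P}\max_Z\Phi\circ\Xi\in[kS+\eta,\ kS+\eps_k].
\]
\end{prop}

\begin{proof}
\textbf{The tree.} The complete binary tree of depth $\ell$ has $k$ leaves $\bi=(i_1,\dots,i_\ell)\in\{\pm1\}^\ell$. Its $k-1$ inner nodes are the shorter words $\bj$. For $\omega=(\omega_\bj)\in\Sigma:=(\mathbb S^{N-1})^{k-1}$ set
\[
x_\bi(\omega)=\sum_{n=1}^\ell4^{-n}\,i_n\,\omega_{(i_1,\dots,i_{n-1})},\qquad\bx(\omega)=(x_\bi(\omega))_\bi.
\]
These points lie in $B(0,1)$ and are at least $4d$ apart, where $d=4^{-\ell-1}$. The automorphism group $\mathcal G$ of the tree has order $2^{k-1}$. An automorphism acts on $\Sigma$ by carrying each $\omega_\bj$ to the image node, changing its sign if the order of the two children is reversed. It permutes the points $x_\bi$ as it permutes the leaves. Hence the action is free.

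Let $\rho\le\rho_0$, to be chosen below, and $\eta=c_*\rho^2$. Extend each $\Xi\in\mathcal P$ to $Q$ by $\Xi_0$, and put
\[
F_\Xi(z,\omega)=\big(M(\Xi(z),\bx(\omega)),\ D(\Xi(z),\bx(\omega))-\rho\big),\qquad M=(M_\bi)_\bi.
\]
This map is $\mathcal G$-equivariant. It is therefore a section of a vector bundle over $Q\times\Sigma/\mathcal G$, and both the rank and the dimension of the base equal $k(N+1)+1$. By Lemma \ref{lower}, its zeros lie in the compact set $Z\times\Sigma/\mathcal G$. As $\mathcal P$ is convex, the mod $2$ intersection number of $F_\Xi$ with the zero section does not depend on $\Xi$. We show that it is $1$ for $\Xi=\Xi_0$. Then every $F_\Xi$ has a zero, and Lemmas \ref{upper} and \ref{lower} give the result.

\textbf{Reduction to a model.} For $0<t_0<t_1<8/k$, let $O\subset Q\times\Sigma$ be the open set where $t_0<t<t_1$ and the pairs $(\theta_j,\tau_j)$ can be labelled by the leaves so that
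\[
\xi_\bi:=(y,\tan\theta_\bi)\in B(x_\bi(\omega),d/2)\quad\text{for all }\bi.
\]
The labelling is unique. For such parameters, uniformly as $t\to0$,
\begin{equation}\label{model}
M_\bi=M_\bi^*+o(1),\quad M^*_\bi:=m\big(\tau_\bi-1,\ \tau_\bi(\xi_\bi-x_\bi)\big),\qquad D=m\sum_\bi\tau_\bi|\xi_\bi-x_\bi|+o(1).
\end{equation}
We choose $t_1$, $\rho$ and $t_0$ in this order.

(a) Take $t_1$ so small that, for $t\le t_1$, the segment $[M,M^*]$ avoids $0$ whenever some $|\xi_\bi-x_\bi|=d/2$ or some $\tau_\bi\in\{\frac23,\frac43\}$.

(b) Take $\rho$ so small that $D>\rho$ on the compact face $t=t_1$ of $O$, and that every zero of $F_{\Xi_0}$ has $t<t_1$ and admits the labelling. The latter is possible for the following reason. If $D\to0$, the width of each bubble tends to $0$ and its centre approaches some $x_\bi$. By \eqref{circle}, $t\to0$ and the centres equal $(y,\tan\theta_j)+o(1)$. If also $M=0$, the weights of the bubbles near each $x_\bi$ add up to $1+o(1)$. Since $\tau_j\ge\frac23$, there is exactly one such bubble.

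(c) By \eqref{model}, we can take $t_0$ so small that $D<\rho$ whenever $t\le t_0$ and $0\in[M,M^*]$.

Now all zeros of $F_{\Xi_0}$ lie in $O$. The linear homotopy from $F_{\Xi_0}$ to $F^*=(M^*,t-\frac{t_0+t_1}2)$ is equivariant and has no zeros on the boundary of $O$.

\textbf{The count.} At a zero of $F^*$, the variables $t$ and $\tau_\bi$ are prescribed, and $\tan\theta_\bi$ is the last coordinate of $x_\bi(\omega)$. The remaining equations are $x_\bi'(\omega)=y$ for all $\bi$, where the prime denotes the first $N-1$ coordinates. The linear map
\[
(y,(\omega_\bj')_\bj)\longmapsto(x_\bi'-y)_\bi
\]
is an isomorphism of $(\R^{N-1})^k$, because it is an expansion in the Haar basis. The solutions are thus given by $y=0$ and $\omega_\bj=\pm e_N$. They are nondegenerate, since $\omega_\bj'$ is a coordinate system near $\pm e_N$. These $2^{k-1}$ points form one $\mathcal G$-orbit, so the intersection number is $1$.
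\end{proof}

\section{Proof of Main Results}

\begin{proof}[\bf Proof of Theorem \ref{Thm2}]
By Proposition \ref{link} and the min-max principle \cite[Chapter 2]{Wi}, $\Phi$ has a Palais--Smale sequence at the level $c_k$, $k=2^\ell$. Lemma \ref{PS} gives a nonnegative solution with $I(u_0,v_0)\in c_k-S\mathbb Z$. For large $\ell$ we have $0<c_k-kS\le\eps_k<S$. So this solution is nonzero, hence positive, and we take $a_\ell=c_k-kS$.
\end{proof}

From now on $p>1$. Along with \eqref{Main} we consider the truncated system
\begin{equation}\label{trunc}
u=Kv^p,\qquad v=K\,h(x,u),\qquad h(x,u)=u_+^q-\kappa(u-\psi_L)_+^q,\qquad\psi_L=L\jp x^{-3\beta/2},
\end{equation}
where $0\le\kappa<1$. The function $h$ is nondecreasing in $u$, and $0\le h\le u_+^q$.

A \emph{blow-up sequence} is a sequence of positive solutions $(u_n,v_n)$ of \eqref{trunc}, with parameters $\kappa_n$ and $L_n\to\infty$, such that $v_n^p$ is a Palais--Smale sequence for $\Phi$ which decomposes as in Lemma \ref{PS} with $J\ge1$. We denote its weak limit by $(u_0,v_0)$. Along a subsequence, each parameter $\zeta_{j,n}$ tends either to some $(z,0)$ or to infinity. We then call $z$, or $\infty$, a blow-up point.

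Away from the blow-up points, the sequence converges locally in $L^{q+1}\times L^{p+1}$. The small-norm regularity estimate \cite[Proposition 2.1]{Ha} uses only $u\le K_0v^p$ and $v\le K_0u^q$. Together with elliptic estimates, it shows that this convergence holds in $C^2_{\rm loc}$.

Fix a blow-up point $z$ and a small $\eps>0$. Define a domain, a vector field and a pair of functions by
\begin{align*}
\Omega&=B(z,\eps),&X&=x-z,&\bar w&=A(2-|X|^2/\eps^2)\,(1,1)&&\text{if }z\in\R^N,\\
\Omega&=\{|x|>1/\eps\},&X&=x,&\bar w&=A\big(|x|^{-3\beta/2},\ |x|^{-\alpha-\beta/2}\big)&&\text{if }z=\infty.
\end{align*}
By Lemma \ref{decay} we can fix $A>0$, independent of $\eps$, such that $2(u_0,v_0)\le\bar w$ in $\Omega$. The norm of $\bar w$ in $L^{q+1}(\Omega)\times L^{p+1}(\Omega)$ tends to $0$ with $\eps$. We write $\Lambda_a\phi=a\phi+X\cdot\nabla\phi$, and often drop the index $n$.

\begin{lemma}\label{poho}
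For small $\eps$ and $n\ge n(\eps)$, the equations in \eqref{Main} have a solution $w=(w_1,w_2)$ in $\Omega$ such that $0\le w\le(u,v)$, $w\le\bar w$, and $w=(u,v)$ on $\pa\Omega$. As $n\to\infty$, $w\to(u_0,v_0)$ in $C^1$ near $\pa\Omega$. With $(\tilde u,\tilde v)=(u,v)-w$,
\begin{equation}\label{P}
\int_\Omega(2V+X\cdot\nabla V)(uv-w_1w_2)=\int_{\pa\Omega}\big(|\pa_\nu\tilde u|\,\Lambda_\alpha v+|\pa_\nu\tilde v|\,\Lambda_\beta w_1\big)+\kappa\int_\Omega(u-\psi_L)_+^q\,\Lambda_\beta\psi_L.
\end{equation}
\end{lemma}

\begin{proof}
For small $\eps$ we have $-\Delta\bar w_1\ge\bar w_2^p$ and $-\Delta\bar w_2\ge\bar w_1^q$ in $\Omega$; for $z=\infty$ this uses $p,q>1$. For large $n$ we also have $(u,v)\le\bar w$ on $\pa\Omega$ and $\bar w_1<\psi_L$ in $\overline\Omega$.

Run the monotone iteration from $0$, with boundary values $(u,v)$, and with limit $0$ at infinity if $z=\infty$. The iterates stay below $\bar w$, and in this range $h(x,t)=t^q$. By the monotonicity of $h$ they also stay below $(u,v)$. Let $w$ be their limit. By elliptic estimates, subsequences of $w$ converge in $C^1_{\rm loc}(\overline\Omega)$ as $n\to\infty$. Any limit is a solution below $(u_0,v_0)$ with the same boundary values. It equals $(u_0,v_0)$ by Lemma \ref{linear}, applied to the difference with $a=pv_0^{p-1}1_\Omega$ and $b=qu_0^{q-1}1_\Omega$.

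Multiply the equations for $u$ and $v$ by $\Lambda_\alpha v$ and $\Lambda_\beta u$, add, and integrate over $\Omega$. If $z=\infty$, the terms at infinity vanish by Lemma \ref{decay} and interior gradient estimates. The function $(u-\psi_L)_+$ has compact support in $\Omega$, so $\int_\Omega(u-\psi_L)_+^q\Lambda_\beta(u-\psi_L)=0$. We get
\[
\int_\Omega(2V+X\cdot\nabla V)uv=\mathcal B(u,v)+\kappa\int_\Omega(u-\psi_L)_+^q\Lambda_\beta\psi_L,
\]
where
\[
\mathcal B(u,v)=\int_{\pa\Omega}\Big[(X\cdot\nu)\Big(\nabla u\cdot\nabla v+Vuv-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\Big)-\pa_\nu u\,\Lambda_\alpha v-\pa_\nu v\,\Lambda_\beta u\Big].
\]
The same identity holds for $w$ without the $\kappa$ term. On $\pa\Omega$ the field $X$ is normal and $\tilde u=\tilde v=0$. Hence
\[
\mathcal B(u,v)-\mathcal B(w)=-\int_{\pa\Omega}\big(\pa_\nu\tilde u\,\Lambda_\alpha v+\pa_\nu\tilde v\,\Lambda_\beta w_1\big).
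\]
Since $\pa_\nu\tilde u,\pa_\nu\tilde v\le0$, this gives \eqref{P}.
\end{proof}

\begin{prop}\label{fast}
In case \textnormal{(i)} of Theorem \ref{Thm1}, every blow-up sequence has weak limit zero.
\end{prop}

\begin{proof}
Here $\beta<2$ and $\mu>\alpha+2$. Suppose that $u_0,v_0>0$. The constants below do not depend on $\eps$, and $n\ge n(\eps)$.

The functions $\Lambda_\alpha v$ and $\Lambda_\beta w_1$ on $\pa\Omega$, and $\Lambda_\beta\psi_L$ in $\Omega$, all have the same sign. They are positive if $z\in\R^N$, since $X$ is small. They are negative if $z=\infty$, by Lemma \ref{decay}(b). In both cases the first two have modulus at least $c\jp x^{2-N}$.

Put $\tilde f=(-\Delta+V)\tilde u\ge0$ and $\tilde g=(-\Delta+V)\tilde v\ge0$. Let $H$ solve $(-\Delta+V)H=0$ in $\Omega$, with $H=\jp x^{2-N}$ on $\pa\Omega$ and $H\to0$ at infinity. Then $H\ge c\jp x^{2-N}$; for $z=\infty$ this follows by comparison with the subsolution \eqref{sub}. By Green's formula, the right side of \eqref{P} has modulus at least
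\begin{equation}\label{below}
c\int_{\pa\Omega}(|\pa_\nu\tilde u|+|\pa_\nu\tilde v|)H=c\int_\Omega(\tilde f+\tilde g)H\ge c\int_\Omega(\tilde f+\tilde g)\jp x^{2-N}.
\end{equation}

We have $uv-w_1w_2=u\tilde v+w_2\tilde u$, $\tilde u\le K_0(\tilde f1_\Omega)$ and $\tilde v\le K_0(\tilde g1_\Omega)$. So the left side of \eqref{P} has modulus at most
\begin{equation}\label{above}
C\int_\Omega\Big[\tilde g\,K_0\big(\jp\cdot^{-\mu}u1_\Omega\big)+\tilde f\,K_0\big(\jp\cdot^{-\mu}\bar w_21_\Omega\big)\Big].
\end{equation}
The condition $\beta<2$ means that $|x|^{2-N}\in L^s_{\rm loc}$. Since $\|u\|_{q+1}\le C$, H\"older's inequality gives in $\Omega$
\[
K_0\big(\jp\cdot^{-\mu}u1_\Omega\big)\le\begin{cases}C\eps^{2-\beta}&\text{if }z\in\R^N,\\ C\eps^{\mu-\alpha-2}|x|^{2-N}&\text{if }z=\infty.\end{cases}
\]
Likewise $K_0(\jp\cdot^{-\mu}\bar w_21_\Omega)\le o(1)\jp x^{2-N}$ as $\eps\to0$, because $\mu+\alpha>N$. For small $\eps$, comparing \eqref{below} with \eqref{above} forces $\tilde f=\tilde g=0$. Then $(u,v)=w\le\bar w$ in $\Omega$, so $z$ is not a blow-up point. This is a contradiction.
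\end{proof}

\begin{prop}\label{slow}
In case \textnormal{(ii)} of Theorem \ref{Thm1}, there is no blow-up sequence with $\kappa_n=0$.
\end{prop}

\begin{proof}
Here $\vartheta_0:=\max\{2,\mu-2\}<\beta$. Fix $\vartheta\in(\vartheta_0,\beta)$. Let $\zeta_j=(x_j,\delta_j)$ range over the bubbles associated with the blow-up point $z$, and set
\[
\lambda=\max_j\frac{\delta_j}{\jp{\zeta_j}^2}\to0.
\]
We fix $\eps$ small. The constants may now depend on it.

\textbf{The right side of \eqref{P}.} Let
\[
\mathcal C=\bigcup_j\big\{x\in B(x_j,R\delta_j):\ \jp x\ge\jp{\zeta_j}/R\big\}.
\]
The ball $B(0,\jp{\zeta_j}/R)$ matters only if $\jp{\zeta_j}>R$. In that case, for large $R$, either its radius is at most $\delta_j/\sqrt R$ or its distance from $x_j$ is at least $c\sqrt R\,\delta_j$. So for a large fixed $R$, Lemma \ref{PS} shows that $(u,v)$ is as small as we wish in $L^{q+1}\times L^{p+1}$ on $\Omega\setminus\mathcal C$. Extend $\tilde u,\tilde v$ by zero. Then
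\[
\tilde u\le K_0(pv^{p-1}1_{\Omega\setminus\mathcal C}\,\tilde v)+K_0(v^p1_{\mathcal C}),\qquad\tilde v\le K_0(qu^{q-1}1_{\Omega\setminus\mathcal C}\,\tilde u)+K_0(u^q1_{\mathcal C}).
\]
Lemma \ref{linear}, \eqref{SW} and H\"older's inequality give
\[
\|(\tilde u,\tilde v)\|_{[\vartheta]}\le C\|\jp x^{-2\vartheta}1_{\mathcal C}\|_{N/\vartheta}\le C\lambda^\vartheta.
\]
In a fixed collar of $\pa\Omega$ we have $|\Delta\tilde u|+|\Delta\tilde v|\le C(\tilde u+\tilde v)$. Integrating against a cut-off function equal to $1$ near $\pa\Omega$, we find $\int_{\pa\Omega}(|\pa_\nu\tilde u|+|\pa_\nu\tilde v|)\le C\lambda^\vartheta$. So the right side of \eqref{P} is $O(\lambda^\vartheta)$.

\textbf{The left side of \eqref{P}.} In $\Omega$, the function $2V+X\cdot\nabla V$ has one sign and modulus at least $c\jp x^{-\mu}$. Also $uv-w_1w_2\ge\tilde u\tilde v$. Let $j$ attain the maximum defining $\lambda$. For large $n$, at least half of $B(x_j,\delta_j)$ lies in $\Omega$. There $\tilde u\ge U_{\zeta_j}-\bar w_1-o(1)$ and $\tilde v\ge W_{\zeta_j}-\bar w_2-o(1)$, and the subtracted terms are small in $L^{q+1}$ and $L^{p+1}$. By Chebyshev's inequality, $\tilde u\tilde v\ge c\delta_j^{2-N}$ on a quarter of $B(x_j,\delta_j)$. So the left side of \eqref{P} has modulus at least
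\[
c\,\delta_j^2\jp{\zeta_j}^{-\mu}=c\Big(\frac{\delta_j}{\jp{\zeta_j}}\Big)^2\jp{\zeta_j}^{2-\mu}\ge c\lambda^{\vartheta_0}.
\]
This contradicts $\vartheta>\vartheta_0$.
\end{proof}

To use Proposition \ref{fast}, we need a Palais--Smale sequence made of solutions of \eqref{trunc}. We obtain it by Struwe's monotonicity trick \cite{St2}.

\begin{lemma}\label{penal}
Let $c_k$ be as in Proposition \ref{link}. There are positive solutions $(u_n,v_n)$ of \eqref{trunc}, with $\kappa_n\in(0,1)$ and $L_n\to\infty$, such that $v_n^p$ is a Palais--Smale sequence for $\Phi$ at the level $c_k$.
\end{lemma}

\begin{proof}
Let
\[
\Theta(f)=\frac1{q+1}\int(Kf-\psi_L)_+^{q+1},\qquad\Phi_\kappa=\Phi+\kappa\Theta,\qquad c(\kappa)=\inf_{\Xi\in\mathcal P}\max_Z\Phi_\kappa\circ\Xi.
\]
For $\kappa<1$, nonzero critical points of $\Phi_\kappa$ give positive solutions of \eqref{trunc}. As $L\to\infty$, $\Theta\to0$ uniformly on compact sets. Hence $c(1)\to c(0)=c_k$, and $\max_{Z_0}\Phi_1\circ\Xi_0<c_k$ for large $L$. Since $c$ is nondecreasing, it is differentiable at some $\kappa\in(0,1)$ with
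\[
c'(\kappa)<b_L:=c(1)-c(0)+1/L,\qquad\text{and }b_L\to0.
\]

\textbf{A Palais--Smale sequence with $\Theta\le2b_L$.} For small $t>0$ choose $\Xi\in\mathcal P$ with $\max\Phi_{\kappa+t}\circ\Xi\le c(\kappa+t)+t^2$. Then $\max\Phi_\kappa\circ\Xi\le c(\kappa)+O(t)$. Moreover $\Theta\le b_L$ at every point of $\Xi(Z)$ where $\Phi_\kappa\ge c(\kappa)-t^2$.

Suppose that $\Phi_\kappa$ has no Palais--Smale sequence at the level $c(\kappa)$ in $\{\Theta\le2b_L\}$. This set contains a uniform neighbourhood of $\{\Theta\le b_L\}$, because $\Theta^{1/(q+1)}$ is Lipschitz. The deformation lemma \cite[Lemma 2.3]{Wi} then gives $\eps'>0$ and a continuous map which fixes $\Xi_0(Z_0)$, does not increase $\Phi_\kappa$, and sends $\{\Theta\le b_L,\ \Phi_\kappa\le c(\kappa)+\eps'\}$ into $\{\Phi_\kappa\le c(\kappa)-\eps'\}$. Composing it with $\Xi$, for small $t$, contradicts the definition of $c(\kappa)$. So such a sequence $f_j$ exists. It is bounded, since
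\[
\Phi_\kappa(f)-\frac1{q+1}\Phi_\kappa'(f)f\ge\frac2N\|f\|_r^r-C\,\Theta(f)^{\frac q{q+1}}\|f\|_r.
\]

\textbf{Its convergence.} Let $u_j=Kf_j$ and $v_j=Kh(x,u_j)$. Then $f_j-v_j^p\to0$ in $L^r$, so $(u_j)_-\to0$ in $L^{q+1}$. Along a subsequence, $(u_j,v_j)\to(u,v)$ weakly and almost everywhere. Since $\psi_L\in L^{q+1}$, the functions $\min\{u_j,\psi_L\}$ converge strongly. Therefore
\[
d_0:=\limsup\|u_j-u\|_{q+1}\le Cb_L^{1/(q+1)}.
\]
We have $|h(x,u_j)-h(x,u)|\le C|u_j-u|^q+Cu^{q-1}|u_j-u|$, and the last term tends to $0$ in $L^s$. So $\limsup\|v_j-v\|_{p+1}\le Cd_0^q$. The same argument for $v_j^p$ gives $d_0\le Cd_0^{pq}$, with $C$ independent of $L$. For large $L$ this forces $d_0=0$, and $f_j$ converges to a critical point $f_L$ of $\Phi_\kappa$ at the level $c(\kappa)$.

Finally, $\Theta(f_L)\le2b_L\to0$ and $\|\Theta'(f_L)\|\le C\Theta(f_L)^{q/(q+1)}\to0$. Thus $\Phi(f_L)\to c_k$ and $\Phi'(f_L)\to0$.
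\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm1}]
(i) Apply Lemma \ref{PS} to the sequence from Lemma \ref{penal}. Since $c_k\notin S\mathbb Z$, its weak limit is nonzero. By Proposition \ref{fast}, $J=0$. So $(u_0,v_0)$ is a positive solution with $I(u_0,v_0)=c_k\in(kS,kS+\eps_k]$, for every large $k=2^\ell$.

(ii) Positive solutions stay away from $0$, because $\|u\|_{q+1}\le C\|u\|_{q+1}^{pq}$. By Lemma \ref{PS} and Proposition \ref{slow}, those with energy at most a given number form a compact set. By Lemma \ref{loj}, the energy takes finitely many values on this set. By Theorem \ref{Thm2}, it takes infinitely many values on the set of all positive solutions. Hence these values form a discrete unbounded set.
\end{proof}

\appendix

\section{Ground States and Palais--Smale Sequences}

We use the following known facts.

\begin{lemma}\label{ground}
\textnormal{(a) (Hang \cite{Ha}; Hulshof and Van der Vorst \cite{HV}.)} Every nonzero nonnegative pair in $L^{q+1}\times L^{p+1}$ with $u=K_0v^p$ and $v=K_0u^q$ equals $(U_\zeta,W_\zeta)$ for some $\zeta$.

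\textnormal{(b) (\cite{HV}.)} $W\le C\jp x^{2-N}$, and $U\le C_a\jp x^{-a}$ for every $a<\min\{N-2,\gamma\}$.

\textnormal{(c) (Lions \cite{Li}, together with (a).)} If $\|f\|_r^r=m$, then $\|K_0f\|_{q+1}^{q+1}\le m$. If $f_n\ge0$, $\|f_n\|_r^r=m$ and $\|K_0f_n\|_{q+1}^{q+1}\to m$, then $f_n-W_{\zeta_n}^p\to0$ in $L^r$ for suitable $\zeta_n$.
\end{lemma}

Let $\sigma(\tau)=m\big(\frac\tau r-\frac1{q+1}\tau^{(q+1)/r}\big)$. This function has the strict maximum $\sigma(1)=S$. By (c) and Young's inequality, for $f,g\ge0$,
\begin{equation}\label{sharp}
\Psi(f,g)\ge\sigma\big(\|f\|_r^r/m\big)+\int g\,(K_0-K)f.
\end{equation}
The next lemma is the form of Struwe's decomposition \cite{St1} that we need.

\begin{lemma}\label{PS}
Let $f_n$ be a Palais--Smale sequence for $\Phi$ at the level $c$. Put $u_n=(Kf_n)_+$ and $v_n=(f_n)_+^{1/p}$. Along a subsequence there are a nonnegative solution $(u_0,v_0)$ of \eqref{Main}, an integer $J\ge0$, and parameters $\zeta_{j,n}$ leaving every compact subset of $\R^N\times(0,\infty)$, such that $c=I(u_0,v_0)+JS$ and
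\[
(u_n,v_n)=(u_0,v_0)+\sum_{j=1}^J(U_{\zeta_{j,n}},W_{\zeta_{j,n}})+o(1)\quad\text{in }L^{q+1}\times L^{p+1}.
\]
\end{lemma}

\begin{proof}
We have $\||x|^{-2}K_0f\|_r\le C\|f\|_r$, since $1<r<N/2$; see \cite{SW}. So $VK$ is bounded on $L^r$. By \eqref{green} and Rellich's theorem, $K$ is compact from $L^r$ to $L^r_{\rm loc}$. By (V), $VK$ is then compact on $L^r$, and $K_0-K:L^r\to L^{q+1}$ is compact. The same statements hold on $L^s$.

The identity $\Phi(f)-\frac1{q+1}\Phi'(f)f=\frac2N\|f\|_r^r$ shows that $f_n$ is bounded. Since $|f_n|^{r-2}f_n-Ku_n^q\to0$, the negative part of $f_n$ tends to $0$. Thus $c=\frac2N\lim\int v_n^{p+1}$, and
\begin{equation}\label{approx}
u_n-Kv_n^p\to0\ \text{ in }L^{q+1},\qquad v_n-Ku_n^q\to0\ \text{ in }L^{p+1}.
\end{equation}
By local compactness, a subsequence converges weakly and almost everywhere to a solution $(u_0,v_0)$. Let $\hat u_n=(u_n-u_0)_+$ and $\hat v_n=(v_n-v_0)_+$. The negative parts tend to $0$ in norm by dominated convergence. The Brezis--Lieb argument gives
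\[
\|v_n^p-v_0^p-\hat v_n^p\|_r\to0,\qquad\int v_n^{p+1}=\int v_0^{p+1}+\int\hat v_n^{p+1}+o(1),
\]
and similarly for $u_n$. As $K_0-K$ is compact, $(\hat u_n,\hat v_n)$ satisfies \eqref{approx} with $K_0$ in place of $K$.

If $(\hat u_n,\hat v_n)\not\to0$, then $\|K_0\hat v_n^p\|_{q+1}\ge c$ along a subsequence. For $f\ge0$ let $\|f\|_*=\sup_{x,R}R^{-\alpha}\int_{B(x,R)}f$, and let $\mathcal Mf$ be the maximal function. Hedberg's splitting \cite{He} gives $K_0f\le C(R^2\mathcal Mf+R^{-\beta}\|f\|_*)$ for all $R$. Optimizing in $R$ yields
\[
\|K_0f\|_{q+1}^{q+1}\le C\|f\|_r^r\,\|f\|_*^{q+1-r}.
\]
So $\|\hat v_n^p\|_*\ge c$, and after translations and dilations $(\hat u_n,\hat v_n)$ has a nonzero limit. By Lemma \ref{ground}(a), this limit is a ground state. We subtract it as above and repeat. Each step removes the mass $m$, so the process stops. Finally, the bubbles are positive and their sum tends weakly to $0$, so each $\zeta_{j,n}$ leaves every compact set.
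\end{proof}

\section{The Energy Estimates}

\begin{proof}[Proof of Lemma \ref{upper}]
\textbf{One bubble.} Let $e(\zeta)=\int VU_\zeta W_\zeta$. By \eqref{green}, $0\le KW_\zeta^p\le U_\zeta$ and $\int U_\zeta^q(U_\zeta-KW_\zeta^p)\le e(\zeta)$. Hence, for $\frac23\le\tau\le\frac43$,
\begin{equation}\label{one}
\|U_\zeta-KW_\zeta^p\|_{q+1}^{q+1}\le e(\zeta),\qquad\Phi(\tau^{1/r}W_\zeta^p)\le\Psi(\tau^{1/r}W_\zeta^p,\tau^{q/r}U_\zeta^q)\le\sigma(\tau)+Ce(\zeta).
\end{equation}
Write $\zeta=(x,\delta)$ and $\varrho=\jp\zeta$. Lemma \ref{ground}(b) with $a=3/2$ and a change of variables give
\[
e(\zeta)\le C\Big(\frac\delta\varrho\Big)^{3/2}\int\varrho^2V(\varrho\xi)\Big(\frac\delta\varrho+\Big|\xi-\frac x\varrho\Big|\Big)^{\frac12-N}d\xi.
\]
The integral is bounded for $\varrho\le2$. For $\varrho\ge2$, the last factor is bounded on $\{|\xi|\le\frac14\}$, and its product with $|\xi|^{-2}$ has bounded integral over $\{|\xi|\ge\frac14\}$. By (V), the integral is therefore bounded and tends to $0$ as $\varrho\to\infty$. So there is a bounded nonincreasing function $\varpi$ on $(0,\infty)$, tending to $0$ at infinity, such that
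\begin{equation}\label{cost}
e(\zeta)\le\varpi(\jp\zeta)\,(\delta/\jp\zeta)^{3/2}.
\end{equation}

\textbf{Superposition.} For $f_1,f_2\ge0$ write $f_1\oplus f_2=(f_1^r+f_2^r)^{1/r}$. Minkowski's inequality gives $K(f_1\oplus f_2)\ge Kf_1\oplus Kf_2$. Since $q+1>r$, it follows that
\begin{equation}\label{subadd}
\Phi(f_1\oplus f_2)\le\Phi(f_1)+\Phi(f_2)-c\int\min\{Kf_1,Kf_2\}^{q+1}.
\end{equation}
Suppose that $\zeta,\zeta'$ are at distance at most $1$ in the hyperbolic metric $|d\zeta|/\delta$. By scaling, $\int\min\{U_\zeta,U_{\zeta'}\}^{q+1}\ge c$. If $e(\zeta)$ and $e(\zeta')$ are small, then \eqref{one} and \eqref{subadd} give, with a fixed $c_0>0$,
\begin{equation}\label{pair}
\Phi\big(\tau^{1/r}W_\zeta^p\oplus(\tau')^{1/r}W_{\zeta'}^p\big)\le\sigma(\tau)+\sigma(\tau')-c_0.
\end{equation}

\textbf{Bubbles on a circle.} Let $\varsigma=(\cos^2\theta+t^2\sin^2\theta)^{1/2}$. From \eqref{circle} we compute
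\[
\delta=\frac t{\varsigma^2},\qquad\jp\zeta^2=|y|^2+\frac{1+t^2}{\varsigma^2},\qquad\frac{|\pa_\theta\zeta|}\delta=\frac{1-t^2}t.
\]
Divide $\R/\pi\mathbb Z$ into $\lceil\pi/t\rceil$ equal half-open arcs, with $\pi/2$ as an endpoint. Each arc has hyperbolic length at most $1$. On the $j$th arc on either side of $\pi/2$, $\varsigma$ is comparable to $jt$. By \eqref{cost} and dominated convergence,
\[
\sum_{\text{arcs}}\sup e\le\eps(t):=C\sum_{j\ge1}j^{-3/2}\varpi\Big(\frac c{jt}\Big)\to0\qquad\text{as }t\to0.
\]
Given $z\in\overline Q$, pair off angles $\theta_j$ lying in the same arc until at most one is left in each arc. Let $P$ be the number of pairs. By \eqref{one}, \eqref{subadd} and \eqref{pair}, for large $k$,
\[
\Phi(\Xi_0(z))\le\sum_j\sigma(\tau_j)+C\eps(t)-c_0P.
\]
This proves the upper bound with $\eps_k=C\eps(8/k)$.

If two angles coincide, or if $t=8/k$, then $P\ge1$. If $\tau_j\in\{\frac23,\frac43\}$, then $\sigma(\tau_j)\le S-c$. So $\Phi\circ\Xi_0<kS$ on $\overline Q\setminus Q$ for large $k$. Finally, $\Phi\circ\Xi_0-kS$ is at most $C\eps(t)$, and also at most $Ck\varpi(|y|)$. Hence $1/t$ and $|y|$ are bounded on $\{\Phi\circ\Xi_0\ge kS+\eta\}$, which proves the compactness.
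\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Suppose not. Then there are sequences $f\ge0$, $\bx$, $\rho\to0$ and $0<\eps=o(\rho^2)$ with $M_i=0$, $D=\rho$ and $\Phi(f)\le kS+\eps$. We omit the index. Let $g=(Kf)^q$, so that $\Psi(f,g)\le kS+\eps$.

\textbf{Step 1: $f$ is close to a sum of bubbles.} Let $\hat f_i=f1_{B(x_i,d)}$. Since $D\to0$, we have $f-\sum\hat f_i\to0$ in $L^r$, and $\hat f_i$ concentrates at $x_i$. In particular $\|\hat f_i\|_1\to0$, and $K_0\hat f_i\to0$ in $L^{q+1}$ outside $B(x_i,d)$. Therefore
\[
\Phi(f)=\sum_i\Big(\frac mr-\frac1{q+1}\|K\hat f_i\|_{q+1}^{q+1}\Big)+o(1).
\]
Each summand is at least $S$ by Lemma \ref{ground}(c). So both $\|K\hat f_i\|_{q+1}^{q+1}$ and $\|K_0\hat f_i\|_{q+1}^{q+1}$ tend to $m$. By the same lemma and $K\le K_0$, there are $\zeta_i=(y_i,\delta_i)$, with $y_i-x_i\to0$ and $\delta_i\to0$, such that
\begin{equation}\label{close}
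f-\sum_iW_{\zeta_i}^p\to0\ \text{ in }L^r,\qquad g-\sum_iU_{\zeta_i}^q\to0\ \text{ in }L^s.
\end{equation}

\textbf{Step 2: a recursion for the tails.} Let $\delta=\max\delta_i$ and $E_R=\bigcup_iB(y_i,R)$. Put
\[
T(R)=\int_{\R^N\setminus E_R}(f^r+g^s),\qquad a(R)=R^{-\alpha}\int_{E_R}f,\qquad b(R)=R^{-\beta}\int_{E_R}g,
\]
\[
\mathcal J=\eps+\int_{E_{d/2}}f\int_{E_{d/2}}g\to0,\qquad e_\delta=\delta^{N-2}\int_\delta^1t^{3-N}dt.
\]
Note that $e_\delta\ge c\delta^2$ and $\delta^{N-2}=o(e_\delta)$, since $N\ge4$.

Let $\delta\le R\le d/4$. Let $f_i,g_i$ be the restrictions of $f,g$ to $B(y_i,2R)$, and let $f_0,g_0$ be their restrictions to $\R^N\setminus E_{2R}$. Then
\[
\Psi(f,g)=\sum_{i=0}^k\Psi(f_i,g_i)-\sum_{\substack{i,j\ge1\\ i\ne j}}\int g_iKf_j-\int g_0K(f-f_0)-\int f_0K(g-g_0).
\]
We estimate these terms in turn.

For $i\ge1$ we have $0\le m-\|f_i\|_r^r\le T(R)$. By \eqref{green}, $(\Gamma-G)(x,y)\ge c\int_\delta^1t^{3-N}dt$ for $x,y\in B(y_i,\delta)$. If $\delta_i=\delta$, then \eqref{close} gives $\int_{B(y_i,\delta)}f\ge c\delta^\alpha$ and $\int_{B(y_i,\delta)}g\ge c\delta^\beta$. Using \eqref{sharp} and $\sigma'(1)=0$, we get
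\[
\sum_{i\ge1}\Psi(f_i,g_i)\ge kS-CT(R)^2+ce_\delta.
\]
Next, $\Psi(f_0,g_0)\ge cT(2R)-CT(R)^{1+2/N}$, because $\frac1r+\frac1s=1+\frac2N$. The double sum is at most $C\mathcal J$. Splitting $f-f_0$ into its parts on $E_R$ and on $E_{2R}\setminus E_R$, and likewise $g-g_0$, we find
\[
\int g_0K(f-f_0)\le CT(2R)^{1/s}\big(a(R)+T(R)^{1/r}\big),\qquad\int f_0K(g-g_0)\le CT(2R)^{1/r}\big(b(R)+T(R)^{1/s}\big).
\]
Combining these estimates with Young's inequality gives
\begin{equation}\label{rec1}
T(2R)+e_\delta\le C\big(\mathcal J+a(R)^{q+1}+b(R)^{p+1}+T(R)^{1+2/N}\big).
\end{equation}
By H\"older's inequality, we also have
\begin{equation}\label{rec2}
a(2R)\le2^{-\alpha}a(R)+CT(R)^{1/r},\qquad b(2R)\le2^{-\beta}b(R)+CT(R)^{1/s}.
\end{equation}

\textbf{Step 3: iteration.} Choose $\gamma_1\in(2,\gamma)$ with $\gamma_1/s>\beta$ and $\gamma_1/r\ne\alpha$. This is possible because $p>4/(N-2)$. Let $Y=T+C_1(a^{q+1}+b^{p+1})$ with $C_1$ large. We have $\alpha(q+1)\ge\beta(p+1)>\gamma_1$, and the exponents $(q+1)/r$, $(p+1)/s$ and $1+2/N$ exceed $1$. So \eqref{rec1} and \eqref{rec2} give $\eta_0>0$ such that
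\[
Y(2R)\le2^{-\gamma_1}Y(R)+C\mathcal J\qquad\text{whenever }Y(R)\le\eta_0.
\]
For $l\ge1$ we have $a(l\delta)\le Cl^{-\alpha/2}+CT(\sqrt l\,\delta)^{1/r}$, and similarly for $b$. By \eqref{close}, there is a fixed $l$ such that eventually $Y\le\eta_0$ on $[l\delta,2l\delta]$. Since $\mathcal J\to0$, iteration yields
\begin{equation}\label{tail}
T(R)\le Y(R)\le C\big((\delta/R)^{\gamma_1}+\mathcal J\big)\qquad\text{for }l\delta\le R\le d/2.
\end{equation}

\textbf{Step 4: conclusion.} Let $\alpha_1=\min\{\alpha,\gamma_1/r\}$. By \eqref{tail} and H\"older's inequality on dyadic annuli,
\[
\int_{E_{d/2}}f\le C(\delta^{\alpha_1}+\mathcal J^{1/r}),\qquad\int_{E_{d/2}}g\le C(\delta^\beta+\mathcal J^{1/s}).
\]
Multiplying these bounds and using Young's inequality and $\mathcal J\to0$, we obtain
\[
\mathcal J\le C\big(\eps+\delta^{\alpha_1+\beta}+\delta^{\alpha_1(q+1)}+\delta^\gamma\big)\le C\big(\eps+\delta^{N-2}+\delta^{\gamma_1}\big)=C\eps+o(e_\delta).
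\]
Now \eqref{rec1} with $R=d/4$ and \eqref{tail} give $e_\delta\le C\eps+o(e_\delta)$. Hence $\delta^2+\mathcal J\le C\eps$. Summing \eqref{tail} over dyadic annuli once more,
\[
\int\min\Big\{\min_i|x-y_i|,\,d\Big\}f^r\le C(\delta+\mathcal J)\le C\sqrt\eps.
\]
Since $M_i=0$, we have $m(y_i-x_i)=\int_{B(x_i,d)}(y_i-x)f^r=O(\sqrt\eps)$. Therefore $\rho=D(f,\bx)\le C\sqrt\eps$, contradicting $\eps=o(\rho^2)$.
\end{proof}

\section{Some Technical Estimates}

In this appendix $p>1$. For $|\vartheta|<\beta$ define
\[
\|(\phi_1,\phi_2)\|_{[\vartheta]}=\|\jp x^{-2\vartheta}\phi_1\|_{\frac N{\beta+\vartheta}}+\|\jp x^{-2\vartheta}\phi_2\|_{\frac N{\alpha+\vartheta}}.
\]
Then
\begin{equation}\label{SW}
\|(K_0f,K_0g)\|_{[\vartheta]}\le C\|\jp x^{-2\vartheta}f\|_{\frac N{\beta+2+\vartheta}}+C\|\jp x^{-2\vartheta}g\|_{\frac N{\alpha+2+\vartheta}}.
\end{equation}
Indeed, by the Stein--Weiss inequality \cite{SW}, this holds with each of the weights $1$ and $|x|^{-2\vartheta}$. The weight $\jp x^{-2\vartheta}$ is comparable to their minimum or to their maximum.

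\begin{lemma}\label{linear}
Let $|\vartheta|<\beta$, and let $a,b\ge0$ have sufficiently small norms in $L^{\frac{p+1}{p-1}}$ and $L^{\frac{q+1}{q-1}}$ respectively. If $0\le\phi\in L^{q+1}\times L^{p+1}$, $\chi\ge0$ and
\[
\phi_1\le K_0(a\phi_2)+\chi_1,\qquad\phi_2\le K_0(b\phi_1)+\chi_2,
\]
then $\|\phi\|_{[\vartheta]}\le2\|\chi\|_{[\vartheta]}$.
\end{lemma}

\begin{proof}
By \eqref{SW} and H\"older's inequality, the positive operator $\mathcal T\phi=(K_0(a\phi_2),K_0(b\phi_1))$ has norm at most $\frac12$ for both $\|\cdot\|_{[0]}$ and $\|\cdot\|_{[\vartheta]}$. The first bound gives $\phi\le\sum_{j\ge0}\mathcal T^j\chi$, and the second gives the estimate.
\end{proof}

\begin{lemma}\label{decay}
\textnormal{(a)} Consider a precompact family in $L^{q+1}\times L^{p+1}$ of nonnegative pairs with $u\le K_0v^p$ and $v\le K_0u^q$. Uniformly in this family, and for every $\vartheta<\beta$,
\[
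v\le C\jp x^{2-N},\qquad u\le C_\vartheta\jp x^{-\beta-\vartheta},\qquad u^q\le C\jp x^{-N-1}.
\]
\textnormal{(b)} If $V=O(|x|^{-\mu})$ with $\mu>2$, every positive solution of \eqref{Main} satisfies $u,v\ge c\jp x^{2-N}$. Moreover, for large $|x|$,
\[
\beta u+x\cdot\nabla u\le-cu,\qquad\alpha v+x\cdot\nabla v\le-cv.
\]
\end{lemma}

\begin{proof}
(a) Let $E=\{x:|x|+u+v\le R\}$. For large $R$, the functions $a=v^{p-1}1_{E^c}$ and $b=u^{q-1}1_{E^c}$ are uniformly small. Apply Lemma \ref{linear} with $\chi_1=\chi_2=C\jp x^{2-N}$. It gives $\|(u,v)\|_{[-\vartheta]}\le C$ for $0<\vartheta<\beta$.

Take $\vartheta$ close to $\beta$. Then $\jp x^{2q\vartheta}u^q$ is bounded in $L^t$ with $t>N/2$, and $2q\vartheta>N$, because $2q\beta\ge N+2$. H\"older's inequality in $v\le K_0u^q$ now gives the bound for $v$. The bounds for $u$ follow from $u\le K_0v^p$ and $2\beta\le\min\{N-2,\gamma\}$.

(b) If $0<\iota<\mu-2$, then for large $|x|$
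\begin{equation}\label{sub}
(-\Delta+V)\big(|x|^{2-N}+|x|^{2-N-\iota}\big)\le0.
\end{equation}
The lower bounds follow from the maximum principle. Next, $v=K_0(u^q-Vv)$, and the source is $O(\jp x^{-N'})$ for some $N'>N$. Hence $v=(b+o(1))|x|^{2-N}$ with $b>0$, and $x\cdot\nabla v=-(N-2+o(1))v$.

If $\gamma>N-2$, the same argument applies to $u$. If $\gamma\le N-2$, then $u\le K_0v^p\le C\jp x^{-\gamma}\log(2+|x|)$. So $u$ is the Newtonian potential of $v^p-Vu=(b^p+o(1))|x|^{-\gamma-2}$, which gives $x\cdot\nabla u=-(\gamma+o(1))u$. The result follows because $\alpha<N-2$ and $\beta<\min\{N-2,\gamma\}$.
\end{proof}

The last lemma uses the analytic reduction method of {\L}ojasiewicz and Simon \cite{Lo,Si}.

\begin{lemma}\label{loj}
Let $V=O(|x|^{-\mu})$ with $\mu>2$. If positive solutions $(u_n,v_n)$ of \eqref{Main} converge in $L^{q+1}\times L^{p+1}$ to a positive solution $(u,v)$, then $I(u_n,v_n)=I(u,v)$ for large $n$.
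\end{lemma}

\begin{proof}
By Lemma \ref{decay}(a) and elliptic estimates, $|u_n^q-u^q|\le o(1)\jp x^{-N-1/2}$. Hence $|v_n-v|\le o(1)\jp x^{2-N}\le o(1)v$, and then $|u_n-u|\le o(1)Kv^p=o(1)u$. Thus $(u_n/u,v_n/v)\to(1,1)$ in $L^\infty\times L^\infty$. These pairs are zeros of
\[
\mathcal F(a,b)=\big(a-T_1(b^p),\ b-T_2(a^q)\big),\qquad T_1b=\frac{K(v^pb)}u,\qquad T_2a=\frac{K(u^qa)}v.
\]
The operators $T_1,T_2$ have norm $1$ on $L^\infty$, so $\mathcal F$ is real analytic near $(1,1)$.

The operator $T_2$ is compact. Indeed, the contribution of $\{|y|>R\}$ has norm $O(R^{-1/2})$. The kernels $G(x,\cdot)/v(x)$, $x\in\R^N$, are bounded in $W^{1,1}(B(0,R))$, hence precompact in $L^1(B(0,R))$. It follows that $\mathcal F'(1,1)$ is a compact perturbation of an invertible triangular operator, and so it is Fredholm.

By the Lyapunov--Schmidt reduction, the zeros of $\mathcal F$ near $(1,1)$ form an analytic subset of a finite-dimensional analytic manifold. The function $\frac2N\int(vb)^{p+1}$ is analytic on this manifold, and at zeros of $\mathcal F$ it equals the energy. If the lemma failed, the curve selection lemma \cite{Lo} would give an analytic arc of zeros along which the energy is not constant. But along such an arc, $(vb)^p$ is a $C^1$ curve of critical points of $\Phi$ in $L^r$, so the energy is constant.
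\end{proof}

\end{document}
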